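\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\RR}{{\cal R}}
\newcommand{\ind}{{\bf 1}}
\def\d{{\rm d}}
\def\cq{$\hfill \square$\medskip}
\def\rem{\noindent{\bf Remark. }}
\def\proof{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Removing one prime factor from a random integer:\\
a proof of Arratia's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be uniform on $\{1,\ldots,n\}$, and let $M_n=\prod_{p\leq n}p^{Z_p}$
have independent geometric exponents. We prove Arratia's conjecture that, for
every $n$, these variables can be coupled so that $N$ always divides $M_n$ times
a single prime. More precisely, once one of its two largest prime factors has
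been removed, $N$ consists of the smallest prime factors of $M_n$. The removal
rule uses a weighting suggested by Miermont's fragmentation of the stable tree, in which the
jumps of a L\'evy process are deleted at a rate proportional to their size. Its
analysis rests on an explicit upper bound for the sieve of Eratosthenes.
\end{abstract}

\bigskip

\noindent{\bf A.M.S. Classification. }11K65, 60C05, 11N35.

\section{Introduction}\label{intro}

This paper compares the prime factorization of a random integer with the
{\em independent model} of probabilistic number theory. Throughout, the letters
$p$ and $q$ denote primes. Let $N$ be uniformly distributed on
$\{1,\ldots,n\}$, and write $N=\prod_p p^{C_p}$. As $n\to\infty$, the exponents
$C_p$ converge jointly in law to independent variables $Z_p$ with
$$\bP(Z_p\geq k)=p^{-k}\, ,\qquad k\geq 0.$$
We let $M_n=\prod_{p\leq n}p^{Z_p}$. We also let $Q_1\leq Q_2\leq\ldots$ be the
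list of primes in which each $p$ appears $Z_p$ times. This list is a.s.\
infinite.

By a theorem of Kubilius \cite{kub}, the vectors $(C_p,p\leq y)$ and
$(Z_p,p\leq y)$ are close in total variation when $\log y=o(\log n)$. This
breaks down for larger primes, which feel the constraint $N\leq n$. To take all
primes into account, Arratia \cite{arr} counted the insertions and deletions of
prime factors that are needed to turn $M_n$ into $N$. He built couplings for
which
\begin{equation}\label{arrbound}
\bE\sum_{p\leq n}|C_p-Z_p|\leq 2+O\left(\frac{(\log\log n)^2}{\log n}\right),
\end{equation}
and showed that the constant $2$ cannot be lowered. In these couplings, one
insertion is enough with probability tending to $1$. For the cycles of a uniform
permutation, the Feller coupling \cite{abt} does better, as it {\em never} needs
more than one insertion. Arratia conjectured that the same is true of integers,
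and offered a prize of \$500 for the problem \cite[Conjecture 1]{arr}:
\begin{quote}
For every $n\geq1$, there is a coupling of $N$, $M_n$ and a random prime $P$
such that $N$ always divides $M_nP$.
\end{quote}
Another conjecture of \cite{arr}, on the distance to the Poisson-Dirichlet law,
was proved by Haddad and Koukoulopoulos \cite{hk}, and analogs of the present
one for combinatorial structures were studied by Squillace \cite{squ}. For
integers, we know of no earlier coupling in which the number of insertions is
bounded by a constant. The difficulty is that no exceptional event is allowed,
however unlikely, while the primes are irregularly distributed.

\begin{thm}\label{T1}
For every $n\geq 1$, one can define $N$ and $(Z_p)$ on the same probability
space in such a way that a.s., either $N=1$ or
$$N=Q_1Q_2\cdots Q_L\cdot P,$$
where $L\geq 0$ is a random integer and $P$ is one of the two largest prime
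factors of $N$, counted with multiplicity. In particular,
$\sum_p(C_p-Z_p)^+\leq 1$ a.s., and Arratia's conjecture holds.
\end{thm}

One cannot always take for $P$ the largest prime factor, see Proposition
\ref{optimal}. So the whole question is to decide which factor should be
removed.

Our answer uses a weighting suggested by Miermont's work \cite{mier} on the stable tree. Cutting
that tree along its skeleton leaves pieces whose hubs are too large for them to
be stable trees. Miermont's remedy is to delete the hubs themselves, that is,
the jumps of the underlying L\'evy process, at a rate proportional to their size.
The effect of deleting one jump can then be computed by a Palm formula, as for a
size-biased pick. Now think of $\log N$ as a sum of jumps $\log q$, one for each
prime factor, whose total is constrained. Giving each jump a weight proportional
to its size turns the counting function of the primes into Chebyshev's function
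$\theta(x)=\sum_{q\leq x}\log q$, which has an essentially sharp linear bound at
every scale. We apply this weighting to the second largest jump.

\begin{defn}\label{rule}
Write $N=q_1\cdots q_k$ with $q_1\leq\ldots\leq q_k$. If $k\leq 1$, let $J=1$.
If $k\geq 2$, let $J=N/q_{k-1}$ with conditional probability
$$\frac{\log q_{k-1}}{2\log q_k}\,\ind_{\{q_{k-1}\geq 11\}},$$
and let $J=N/q_k$ otherwise.
\end{defn}

We will show that $J$ can be realized as $Q_1\cdots Q_L$. No theorem of
\cite{mier} is needed for this. What we take from that paper is the
size-proportional weighting in Definition \ref{rule}; a similar weighting
appears in Sect.\ \ref{sizebias}. Size-biased picks among prime factors are not new:
they appear in Donnelly and Grimmett \cite{dg}, and are central to the proof of
(\ref{arrbound}).

The analysis of $J$ leads to an inequality that may have other uses. Let $\RR_p$
be the set of positive integers with no prime factor strictly less than $p$, and
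let
$$\Phi_p(x)=\#(\RR_p\cap[1,x])\, ,\qquad V_p=\prod_{q<p}\left(1-\frac1q\right).$$
The function $\Phi_p(x)$ can exceed $xV_p$, and we need to know by how much.

\begin{thm}\label{T2}
For every prime $p\geq 11$ and every real $x\geq p^2$,
\begin{equation}\label{main}
\Phi_p(x)+\frac{3p}{16}\leq xV_p+\frac{x\log p}{2\log^2x}.
\end{equation}
\end{thm}

For large $p$, this follows from classical asymptotic results \cite{deb}. The
point is that it has no exception. Apart from published estimates, the only
numerical input is the evaluation of the elementary expressions that are
displayed or tabulated below.

Sect.\ \ref{facts} collects the estimates on primes and sieves that we use. In
Sect.\ \ref{tree} we arrange the integers into a tree and give a criterion for
the existence of a coupling. Sect.\ \ref{studyJ} checks this criterion for $J$,
assuming Theorem \ref{T2}, which is proved in Sect.\ \ref{studyPhi}. Consequences
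as $n\to\infty$ are drawn in Sect.\ \ref{asym}.

\section{Some facts about primes and sieves}\label{facts}

\subsection{Explicit estimates}

As usual, $\pi(x)$ is the number of primes up to $x$, $\Lambda$ is von Mangoldt's
function, $\psi(x)=\sum_{m\leq x}\Lambda(m)$ and $\gamma$ is Euler's constant.
From Schoenfeld \cite{sch}, who gives the constant $1.000081$, we take
\begin{equation}\label{theta}
\theta(x)\leq 1.0001\,x\, ,\qquad x>0.
\end{equation}
From Rosser and Schoenfeld \cite[Corollary 1 and Theorems 4, 7, 13, 18, 23]{rs}
we take
\begin{gather}
\pi(x)\geq \frac{x}{\log x}\quad(x\geq 17),\qquad
\psi(x)-\theta(x)\leq 1.43\sqrt{x}\quad (x>0),\label{pipsi}\\
\theta(x)\geq x-2.06\sqrt x\quad(0<x\leq 10^8),\qquad
\theta(x)\geq x-\frac{x}{2\log x}\quad(x\geq 563),\label{thetalow}\\
\prod_{q\leq x}\Big(1-\frac1q\Big)^{-1}\leq
e^{\gamma}\Big(\log x+\frac2{\sqrt x}\Big)\quad(2\leq x\leq 10^8),\label{mert1}\\
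\Big|e^{\gamma}\log x\prod_{q\leq x}\Big(1-\frac1q\Big)-1\Big|\leq
\frac1{2\log^2x}\quad(x\geq 285).\label{mert2}
\end{gather}
Letting $x\uparrow p$ gives the same bounds for sums and products over $q<p$.
Write $W_p=V_p\log p$.

\begin{lmm}\label{W}
One has $W_p\leq 0.57$ for $p>10^5$, and the following lower bounds:
$$\begin{array}{c|cccccc}
p\geq & 11&29&200&350&1500&10^5\\ \hline
W_p\geq &0.53&0.54&0.546&0.551&0.5575&0.5606
\end{array}$$
\end{lmm}

\proof
For the $26$ primes from $11$ to $113$, the integer parts of $1000\,W_p$ are
\begin{gather*}
548,\ 532,\ 543,\ 531,\ 536,\ 550,\ 542,\ 551,\ 552,\ 545,\ 545,\ 550,\ 554,\\
549,\ 553,\ 552,\ 548,\ 550,\ 549,\ 551,\ 556,\ 555,\ 552,\ 551,\ 548,\ 547.
\end{gather*}
For $127\leq p<10^8$, (\ref{mert1}) gives
$W_p\geq e^{-\gamma}(1+2/(\sqrt p\log p))^{-1}$, which increases with $p$. The
case $p>10^8$ and the upper bound follow from (\ref{mert2}). \cq

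\subsection{Sieve bounds}

Fan and Pomerance \cite{fp} proved that for $3\leq y\leq\sqrt x$, fewer than
$0.6\,x/\log y$ integers in $[1,x]$ are free of prime factors $\leq y$. Letting
$y\uparrow p$, we get
\begin{equation}\label{FP}
\Phi_p(x)\leq \frac{0.6\,x}{\log p}\, ,\qquad p\geq 11,\ x\geq p^2.
\end{equation}
The large sieve \cite[Theorem 7.14]{ik} gives, for $x,\xi\geq 1$,
\begin{equation}\label{large}
\Phi_p(x)\leq (x+\xi^2)\Big(\sum_{d}\prod_{q|d}\frac{1}{q-1}\Big)^{-1},
\end{equation}
where $d$ ranges over the squarefree integers $\leq\xi$ whose prime factors are
all less than $p$.

The function $\Phi_p(x)-xV_p$ has period $\prod_{q<p}q$. Inspecting one period
shows that
\begin{equation}\label{period}
\sup_{x>0}|\Phi_p(x)-xV_p|=1,\ \frac12,\ \frac23,\ \frac{14}{15},\
\frac{53}{35}\qquad\mbox{for }p=2,3,5,7,11.
\end{equation}
The last two values are attained at $x=19$ and $x=199$. We combine this with
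Brun's pure sieve. Let $B_k(s)=\sum_{i=0}^k\binom si$.

\begin{lmm}\label{brun}
Let $11\leq z\leq p<10^8$ be primes and let $k\geq2$ be even. Let $j$ and $s$ be
the numbers of primes in $[11,z)$ and in $[z,p)$. Then for $x>0$,
$$\Phi_p(x)\leq xV_p+xV_z\frac{T^{k+1}}{(k+1)!}+\frac{53}{35}\,2^jB_k(s),$$
where
\begin{equation}\label{Tbound}
T=\sum_{z\leq q<p}\frac1q\leq
\log\left(e^{\gamma}V_z\Big(\log p+\frac{2}{\sqrt p}\Big)\right).
\end{equation}
\end{lmm}

\proof
If $q'$ is the prime that follows $q$, then
$\Phi_{q'}(y)=\Phi_q(y)-\Phi_q(y/q)$. So (\ref{period}) implies
$|\Phi_z(y)-yV_z|\leq 2^j\cdot53/35$ for all $y>0$. By Bonferroni's inequality,
$\Phi_p(x)\leq\sum_d\mu(d)\Phi_z(x/d)$, where $\mu$ is M\"obius' function and $d$
ranges over the $B_k(s)$ products of at most $k$ distinct primes of $[z,p)$. The
Bonferroni inequality of order $k+1$, applied to independent events with
probabilities $1/q$, gives $\sum_d\mu(d)/d\leq V_p/V_z+T^{k+1}/(k+1)!$. This
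proves the first claim. The second follows from $T\leq\log(V_z/V_p)$ and
(\ref{mert1}). \cq

\subsection{Buchstab's function}

This function is defined by $\omega(v)=1/v$ on $[1,2]$ and
$v\omega(v)=1+\int_1^{v-1}\omega(w)\d w$ for $v\geq 2$. The next bounds are well
known, and we include their short proof.

\begin{lmm}\label{buch}
One has $\omega\leq 0.5672$ on $[2,3]$ and $\omega\leq 0.5644$ on $[3,\infty)$.
\end{lmm}

\proof
On $[2,3]$ we have $\omega(v)=(1+\log(v-1))/v$. This is at most $c$ as soon as
$-\log c\leq c$, which holds for $c=0.5672$. The same formula gives
$\omega\leq 0.55$ on $[2,2.25]$ and $\omega(3)<0.5644$. Hence
$I(v)=\int_2^v(\omega(w)-0.5644)\d w$ is nonpositive on $[2,3]$. For $v\geq3$,
$$v(\omega(v)-0.5644)=3(\omega(3)-0.5644)+I(v-1),$$
and we conclude by induction on the integer part of $v$. \cq

\section{The tree of initial segments}\label{tree}

For $i\geq 2$, let $P^+(i)$ be the largest prime factor of $i$. Joining $i$ to
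$i/P^+(i)$ makes the positive integers into a tree rooted at $1$. We write
$i\preceq m$ if $i$ lies on the path from $1$ to $m$, that is, if the
nondecreasing list of the prime factors of $m$ begins with that of $i$. For
$i\geq2$, this means that $m=ib$ for some $b\in\RR_{P^+(i)}$.

The products $Q_1\cdots Q_l$, $l\geq 0$, form a random infinite ray in this tree.
Let $A_i$ be the event that the ray passes through $i$. If
$i=\prod_qq^{v_q}\geq 2$ and $p=P^+(i)$, then $A_i$ says that $Z_q=v_q$ for $q<p$
and that $Z_p\geq v_p$. Therefore
\begin{equation}\label{ray}
\bP(A_i)=\frac{V_p}{i}.
\end{equation}
These weights go back to Erd\H{o}s' work on primitive sets \cite{erd}, see also
Lichtman \cite{lic}. The idea of comparing the probabilities with which random
divisibility chains visit a given integer is used in the same context in
\cite{vm}.

\begin{lmm}\label{couple}
Let $J$ be a random variable with values in $\{1,\ldots,n\}$ such that
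$\bP(i\preceq J)\leq\bP(A_i)$ for $2\leq i\leq n$. Then there is a coupling of
$J$ and $(Z_p)$ in which $J=Q_1\cdots Q_L$ a.s., for some random $L\geq 0$.
\end{lmm}

\proof
Define $(Z_p)$ on a probability space without atoms. It suffices to find
disjoint events $E_i\subset A_i$, $1\leq i\leq n$, with $\bP(E_i)=\bP(J=i)$. We
choose them in the order $i=n,n-1,\ldots,1$. If $m>i$, then $A_m$ is disjoint
from $A_i$ unless $i\preceq m$. So when $E_i$ is to be chosen, the part of $A_i$
that is still unused has probability at least
$$\bP(A_i)-\sum_{m>i,\ i\preceq m}\bP(J=m)\geq\bP(J=i).$$
This also holds for $i=1$, since $\bP(A_1)=1$. As there are no atoms, this part
contains an event with the required probability. \cq

\section{Study of $J$}\label{studyJ}

From now on $J$ is the variable of Definition \ref{rule}. We first bound the mass
that it sends through a vertex of the tree.

\begin{lmm}\label{load}
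Let $2\leq i\leq n$, $p=P^+(i)$ and $x=n/i$. If $p\leq 7$, then
$n\bP(i\preceq J)\leq\Phi_p(x)-1$. If $p\geq 11$, then
\begin{equation}\label{loadeq}
n\bP(i\preceq J)\leq\Phi_p(x)-1-\sum_{p<q\leq x}\frac{\log p}{2\log q}
+\sum_{11\leq q<p,\ q\leq x}\frac{\log q}{2\log p}.
\end{equation}
\end{lmm}

\proof
Suppose first that $i\preceq J$ and $i\neq J$. With the notation of Definition
\ref{rule}, $i$ has at most $k-2$ prime factors, and the $k-2$ smallest prime
factors of $J$ are those of $N$. So $N=ib$, where $b\leq x$ is a composite
element of $\RR_p$. Each such $b$ contributes at most $1$ to
$n\bP(i\preceq J)$.

Suppose now that $J=i$. Then $N=iq$, where $q\leq x$ is the deleted prime. If
$q>p$, the two largest prime factors of $N$ are $p$ and $q$, so $q$ is deleted
with probability $1-\ind_{\{p\geq11\}}\log p/(2\log q)$. If $q=p$, we bound the
probability by $1$. If $q<p$, the largest prime factor of $N$ is $p$, so $q$ is
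deleted with probability at most $\ind_{\{q\geq 11\}}\log q/(2\log p)$. We sum
these contributions, noting that $\RR_p\cap[1,x]$ consists of $1$, of the primes
of $[p,x]$ and of the composite numbers $b$ above. \cq

\noindent{\bf Proof of Theorem \ref{T1}. }
By (\ref{ray}), the hypothesis of Lemma \ref{couple} reads
\begin{equation}\label{goal}
n\bP(i\preceq J)\leq xV_p,
\end{equation}
with $p$ and $x$ as in Lemma \ref{load}. For $p\leq 7$, it follows from that
lemma and (\ref{period}). So let $p\geq 11$.

Assume that $x<p^2$. Then $\Phi_p(x)-1$ is the number of primes in $[p,x]$. If
$x<11$, the right-hand side of (\ref{loadeq}) vanishes. Otherwise, we apply the
inequality $1-a/2\leq1/(2a)$ with $a=\log p/\log q$ to each $q\in(p,x]$, and get
$$n\bP(i\preceq J)\leq\sum_{11\leq q\leq x}\frac{\log q}{2\log p}
+\frac12\ind_{\{p\leq x\}}\leq\frac{\theta(x)+\log(x/210)}{2\log p}.$$
Since $\log(x/210)\leq x/(210e)$, (\ref{theta}) shows that this is at most
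$0.51\,x/\log p$. Now (\ref{goal}) follows from Lemma \ref{W}.

Assume that $x\geq p^2$. Let $g=\pi(p)-4$ be the number of primes in $[11,p]$.
Then
\begin{equation}\label{gbound}
g\leq\frac{8p+18}{35}\qquad\mbox{and}\qquad g\leq\frac p4.
\end{equation}
Indeed, the first bound comes from $g\leq\Phi_{11}(p)-1$ and (\ref{period}). It
implies the second for $p\geq29$, and the five smaller primes are checked
directly. By (\ref{pipsi}),
$$\sum_{p<q\leq x}\frac{\log p}{2\log q}\geq(\pi(x)-\pi(p))\frac{\log p}{2\log x}
\geq\frac{x\log p}{2\log^2x}-\frac{g+4}{4}.$$
The last sum in (\ref{loadeq}) is at most $(g-1)/2$. Hence
$$n\bP(i\preceq J)\leq\Phi_p(x)-\frac{x\log p}{2\log^2x}+\frac{3g-2}4.$$
As $3g/4\leq 3p/16$, Theorem \ref{T2} gives (\ref{goal}).

Lemma \ref{couple} now provides a coupling in which $J=Q_1\cdots Q_L$. We then
sample $N$ from its conditional law given $J$. It is uniform, and $P=N/J$ is one
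of its two largest prime factors unless $N=1$. Finally, $J$ divides $M_n$ because
its prime factors are at most $n$. \cq

\rem
The dependence on the size of the jump in Definition \ref{rule} is essential.
Suppose that a rule deletes $q$ from $N=qp$, $q<p$, with probability $c(q,p)$.
Then (\ref{goal}) at $i=p>\sqrt n$ requires $\sum_{q\leq x}c(q,p)\leq xV_p$. So on
average $c(q,p)$ cannot be much larger than $e^{-\gamma}\log q/\log p$, and in
particular it cannot be a positive constant. The choice $c=0$ is excluded by
Proposition \ref{optimal}.

\section{Study of $\Phi_p$}\label{studyPhi}

In this section $p\geq 11$, and we write
$$\lambda=\log p\, ,\qquad x=p^u\, ,\qquad u\geq 2.$$
The last term of (\ref{main}) is then $x/(2\lambda u^2)$. We will use (\ref{FP})
for small $u$ and, as is done in \cite{fp}, sieves for large $u$. When $p$ is
large, these leave a gap, which we fill by deleting a size-biased jump.

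Most of our bounds take the form
\begin{equation}\label{ab}
\Phi_p(x)+\frac{3p}{16}\leq xV_p+\frac{ax+b}{\lambda},
\end{equation}
where $a,b\geq 0$ do not depend on $x$. Such a bound implies (\ref{main}) when
$$D(u):=2u^2(a+bp^{-u})\leq 1.$$
The function $u^2e^{-\lambda u}$ is decreasing and convex for
$\lambda u\geq2+\sqrt2$, hence for $u\geq 2$. So $D$ is convex, and {\em it is
enough to check that $D\leq 1$ at the two ends of an interval.}

\subsection{Deleting a size-biased jump}\label{sizebias}

For $m\geq 2$, the numbers $\Lambda(d)/\log m$, $d|m$, sum to $1$. They describe
a size-biased pick among the jumps of $\log m$. Summing over what remains after
the pick gives an integral inequality for $H(y)=\sum_{m\in\RR_p,\,m\leq y}1/m$.
In number theory, this use of Chebyshev's identity is familiar from the work of
Wirsing and Hildebrand, see e.g.\ \cite{hil}.

For $p>350$, let $\vartheta=p-2.06\sqrt p$ if $p<10^8$ and $\vartheta=0.97\,p$ if
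$p>10^8$. By (\ref{thetalow}), $\vartheta\leq\sum_{q<p}\log q$. Let
$$\kappa=1.0001+\frac{0.52}{\vartheta}\, ,\qquad r=\frac{\vartheta}{\kappa}\, ,
\qquad K(u)=\frac{\lambda}{\log r}\,\kappa^{u\lambda/\log r}.$$
Note that $1<r<p$.

\begin{lmm}\label{palm}
For $p>350$ and $u\geq 2$,
$$\Phi_p(x)+\frac{3p}{16}\leq\frac{K(u)}{\lambda}\left(0.5644\,x+0.005\,p^3\right).$$
\end{lmm}

\proof
Let $\psi_p(y)=\sum_{d\in\RR_p,\,d\leq y}\Lambda(d)$. We claim that
$\psi_p(y)\leq\kappa(y-r)^+$ for all $y$. For $y<p$ there is nothing to prove.
For $p\leq y<p^2$ we have $\psi_p(y)\leq\theta(y)-\vartheta$, and (\ref{theta})
applies. For $y\geq p^2$, both $q$ and $q^2$ are missing from the sum for every
$q<p$, so by (\ref{theta}) and (\ref{pipsi}),
$$\psi_p(y)\leq 1.0001\,y+1.43\sqrt y-2\vartheta.$$
The claim follows since $1.43\sqrt y\leq\vartheta+0.52\,y/\vartheta$.

Consequently, $\sum_{d\in\RR_p}\Lambda(d)f(d)\leq\kappa\int_r^{\infty}f(y)\d y$
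for every nonincreasing $f\geq 0$ on $(1,\infty)$. If $F\geq 0$ is nonincreasing,
we obtain
\begin{eqnarray}
\sum_{m\in\RR_p,\,m>1}F(m)&=&\sum_{l\in\RR_p}\ \sum_{d\in\RR_p,\,d>1}
\frac{\Lambda(d)F(ld)}{\log(ld)}\nonumber\\
&\leq&\kappa\sum_{l\in\RR_p}\int_r^{\infty}\frac{F(ly)}{\log(ly)}\,\d y
\ =\ \kappa\int_r^{\infty}\frac{F(t)H(t/r)}{\log t}\,\d t.\label{palmeq}
\end{eqnarray}
Let $h(v)=H(r^v)$, so that $h=1$ on $[0,1]$. Taking
$F(t)=t^{-1}\ind_{\{t\leq r^v\}}$ in (\ref{palmeq}) gives
$$h(v)\leq1+\kappa\int_1^v\frac{h(w-1)}{w}\,\d w\, ,\qquad v\geq 1.$$
It follows that $h(v-1)\leq\kappa^{v-1}v\omega(v)$ for every $v\geq 1$. Indeed,
this is clear on $[1,2]$, and if it holds on $[1,v-1]$, then
$$h(v-1)\leq 1+\int_1^{v-1}\kappa^w\omega(w)\d w\leq\kappa^{v-1}v\omega(v).$$
We now take $F(t)=\ind_{\{t\leq x\}}$ in (\ref{palmeq}) and apply Lemma
\ref{buch}:
\begin{eqnarray*}
\Phi_p(x)-1&\leq&\frac{K(u)}{\lambda}\int_r^x
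\omega\Big(\frac{\log t}{\log r}\Big)\d t\\
&\leq&\frac{K(u)}{\lambda}\left(0.5644\,x+0.0028\,p^3+0.4328\,p^2\right).
\end{eqnarray*}
To conclude, note that $K(u)\geq 1$ and that
$0.4328\,p^2+\lambda(1+3p/16)\leq0.0022\,p^3$ for $p>350$. \cq

\begin{lmm}\label{mid}
Inequality (\ref{main}) holds for $p>350$ and $2\leq u\leq u_1$, where $u_1=4$ if
$p<1500$, $u_1=6$ if $1500<p<10^5$, and $u_1=9.5$ if $p>10^5$.
\end{lmm}

\proof
By (\ref{FP}) and Lemma \ref{W}, (\ref{ab}) holds with $a=0.049$ and
$b=3\lambda p/16$. Then $D(2)$ and $D(3)$ are less than $0.9$, which settles
$2\leq u\leq 3$.

For $3\leq u\leq u_1$ we use Lemma \ref{palm}. On each side of $10^8$, both
$\kappa$ and $\lambda/\log r$ are decreasing functions of the real variable $p$.
So $K(u_1)$ is bounded by evaluating it at $350$, $1500$, $10^5$ and $10^8+$,
where it is at most $1.0281$, $1.0105$, $1.0016$ and $1.0027$. Thus (\ref{ab})
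holds with $b=0.006\,p^3$ and any $a\geq0.5644\,K(u_1)-W_p$. We get the following
table.
$$\begin{array}{c|c|c|c|c|c}
p&u_1&K(u_1)\leq&W_p\geq&a&D(u_1)\leq\\ \hline
(350,1500)&4&1.029&0.551&0.0298&0.96\\
(1500,10^5)&6&1.011&0.5575&0.0132&0.96\\
(10^5,\infty)&9.5&1.0027&0.5606&0.0054&0.98
\end{array}$$
In each case $D(3)=18(a+0.006)<1$. \cq

\subsection{Small primes}

\begin{lmm}\label{small}
Inequality (\ref{main}) holds for $11\leq p<350$ and $2\leq u\leq 4$.
\end{lmm}

\proof
We use (\ref{FP}) on an interval $[2,u_0]$ and Lemma \ref{brun} on $[u_0,4]$.

If $W_p\geq w$, then (\ref{FP}) gives (\ref{ab}) with $0.6-w$ and $3\lambda p/16$
in the roles of $a$ and $b$. The associated function is
$$D_1(u)=2u^2\Big(0.6-w+\frac{3}{16}\lambda p^{1-u}\Big),$$
and $D_1(2)<0.9$ whenever $w\geq0.53$.

Next we apply Lemma \ref{brun} with $k=2$. Here $s=g-1-j$, with $g$ as in
(\ref{gbound}), and $B_2(s)=7/8+(s+1/2)^2/2$. We want a constant $c$ such that
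$$\frac{53}{35}\,2^jB_2(s)+\frac{3p}{16}\leq cp^2.$$
If $z=11$, then $s\leq p/4-1$, so $B_2(s)\leq1-p/8+p^2/32$ and $c=0.06$ works. If
$z\geq 17$ and $p>50$, then $s+1/2\leq 8p/35-1.98$, so
$B_2(s)\leq 32p^2/1225-p/3$ and $c=0.04\cdot2^j$ works. Thus (\ref{ab}) holds with
$b=c\lambda p^2$ and any $a\geq\lambda V_zT^3/6$. The associated function is
$$D_2(u)=2u^2\left(a+c\lambda p^{2-u}\right).$$
We choose the parameters as follows.
$$\begin{array}{c|c|c|c|c|c|c|c|c}
p&w&u_0&z&a&c&D_1(u_0)\leq&D_2(u_0)\leq&D_2(4)\leq\\ \hline
[11,50)&0.53&2.4&11&0.023&0.06&0.99&0.91&0.78\\
(50,130)&0.54&2.8&17&0.026&0.16&0.96&0.84&0.85\\
(130,200)&0.54&2.8&19&0.028&0.32&0.95&0.94&0.90\\
(200,270)&0.546&3&23&0.028&0.64&0.98&0.82&0.90\\
(270,350)&0.546&3&29&0.028&1.28&0.98&0.99&0.90
\end{array}$$
The values of $w$ come from Lemma \ref{W}. Those of $a$ come from (\ref{Tbound})
at the upper end of the range of $p$, where $V_z$ is at most $0.22858$,
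$0.19181$, $0.18053$, $0.17103$ and $0.16359$ respectively. The last three
columns are evaluated at the lower end of the range, since $\lambda p^{-t}$
decreases in $p$ when $\lambda\geq 1/t$. The one exception is $D_2(u_0)$ in the
first row, where we use $\lambda p^{-0.4}\leq2.5/e$. \cq

\subsection{Large values of $u$}

\begin{lmm}\label{tail1}
Inequality (\ref{main}) holds for $11\leq p<1500$ and $4\leq u\leq 6$, and for
$11\leq p<10^5$ and $u\geq 6$.
\end{lmm}

\proof
We apply Lemma \ref{brun} with $z=\min(p,17)$ and an even $k\geq4$ such that
$k\leq u\leq k+2$. Then $j\leq 2$, and $s+5/2\leq p/4$ by (\ref{gbound}) (for
$p\leq 17$, simply $s=T=0$). Hence
$$B_4(s)\leq\binom{s+4}4\leq\frac{(s+5/2)^4}{24}\leq\frac{p^4}{6144}.$$
Since also $B_{i+1}(s)\leq(s+1)B_i(s)$, we get
$$\frac{53}{35}\,2^jB_k(s)+\frac{3p}{16}\leq0.0012\cdot4^{4-k}p^k.$$
So (\ref{ab}) holds with a function $D$ that satisfies, on $[k,k+2]$,
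\begin{equation}\label{Dk}
D(u)\leq2(k+2)^2\lambda V_{17}\frac{T^{k+1}}{(k+1)!}
+0.0024\,k^2\,4^{4-k}\lambda.
\end{equation}
If $p<1500$, then $\lambda\leq7.32$ and $T\leq0.923$ by (\ref{Tbound}). The
right-hand side of (\ref{Dk}) is then less than $0.86$ for $k=4$. If $p<10^5$,
then $\lambda\leq11.52$ and $T\leq1.38$. With these values the right-hand side is
less than $0.61$ for $k=6$, and it decreases with $k$. \cq

\begin{lmm}\label{tail2}
Inequality (\ref{main}) holds for $p>10^5$ and $u\geq9.5$.
\end{lmm}

\proof
Let $Y$ be the product of the primes $q<p$ such that $Z_q\geq 1$. The sum in
(\ref{large}) equals $\bP(Y\leq\xi)/V_p$. We bound the tail of $Y$ by Rankin's
method. Let $\sigma=2.5/\lambda$, so $\sigma<0.2172$. The function
$$f(y)=\frac{y^{\sigma}-1}{y\log y}=\int_0^{\sigma}y^{t-1}\d t$$
decreases on $[1,\infty)$, and $f(1)=\sigma$. By (\ref{theta}) and partial
summation,
$$\log\bE[Y^{\sigma}]\leq\sum_{q<p}f(q)\log q\leq
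1.0001\Big(\sigma+\int_1^pf(y)\d y\Big)<5.8,$$
because $\int_1^pf(y)\d y=\int_0^{2.5}(e^t-1)t^{-1}\d t<5.581$. Take
$\xi=\sqrt x/(2.5u)$. By Markov's inequality,
$$u^2\,\bP(Y>\xi)\leq u^2(2.5u)^{0.22}e^{5.8-1.25u}<0.42,$$
since the middle expression decreases for $u\geq9.5$ and is less than $0.42$ at
$9.5$. Now (\ref{large}) and the bound $W_p\leq 0.57$ give
$$\Phi_p(x)\leq xV_p\,\frac{1+0.16\,u^{-2}}{1-0.42\,u^{-2}}
\leq xV_p\Big(1+\frac{0.6}{u^2}\Big)\leq xV_p+\frac{0.35\,x}{\lambda u^2}.$$
Finally, $3p/16\leq0.15\,p^u/(\lambda u^2)$ in this range. \cq

\noindent{\bf Proof of Theorem \ref{T2}. }
For $p<350$, combine Lemmas \ref{small} and \ref{tail1}. For $350<p<10^5$,
combine Lemmas \ref{mid} and \ref{tail1}. For $p>10^5$, combine Lemmas \ref{mid}
and \ref{tail2}. \cq

\section{Asymptotics}\label{asym}

Although it was designed to control the worst case, our coupling also improves
the error term in (\ref{arrbound}).

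\begin{prp}
In the coupling of Theorem \ref{T1}, as $n\to\infty$,
$$\bE\sum_{p\leq n}|C_p-Z_p|\leq 2+O\left(\frac1{\log n}\right).$$
\end{prp}

\proof
Write $|C_p-Z_p|=2(C_p-Z_p)^++(Z_p-C_p)$. The first terms add up to at most $2$.
As for the others,
$$\bE[Z_p-C_p]=\sum_{k\geq1}\left(\frac1{p^k}-
\frac1n\Big\lfloor\frac n{p^k}\Big\rfloor\right)
\leq\frac{\#\{k\geq 1:p^k\leq n\}+2}{n},$$
and there are $O(n/\log n)$ prime powers up to $n$. \cq

We end by showing that both of the two largest prime factors are needed in
Theorem \ref{T1}, even if one asks only for divisibility.

\begin{prp}\label{optimal}
For $n$ large enough, there is no coupling in which $N/P^+(N)$ divides $M_n$
a.s.\ on $\{N\geq2\}$.
\end{prp}

\proof
A composite $N\leq n$ has a prime factor $\leq\sqrt n$ that divides $N/P^+(N)$.
So in such a coupling, $N$ would be $1$ or a prime whenever $Z_p=0$ for all
$p\leq\sqrt n$. This would give
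$$\prod_{p\leq\sqrt n}\Big(1-\frac1p\Big)\leq\frac{1+\pi(n)}n.$$
By Mertens' theorem and the prime number theorem, the two sides are equivalent to
$2e^{-\gamma}/\log n$ and $1/\log n$. This is a contradiction, since
$2e^{-\gamma}>1$. \cq

\end{document}
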